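\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Almost all multitangents to a complete intersection can be real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there are smooth real surfaces of degree $d$ in $\PP^3$ for which all but a fraction $O(1/d)$ of the tritangent planes are real, with real points of tangency. More generally, we prove this for complete intersections of any dimension and any large multidegree, and for the hypersurfaces of a fixed degree which touch them at the maximal number of points. This gives an asymptotic answer to Fulton's question on real solutions for these contact problems. The same statements hold over the $p$-adic numbers.
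\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $X\subset\PP^n$ be a smooth projective variety. Being tangent to $X$ is typically one condition on a hyperplane, so one expects finitely many hyperplanes to touch $X$ at $n$ points. Counting them is a classical problem. A general plane curve of degree $d$ has $d(d-2)(d^2-9)/2$ bitangents, by Pl\"ucker. A general surface of degree $d$ in $\PP^3$ has
\begin{equation}\label{eqn:salmon}
T(d)=\tfrac16\,d(d-2)(d^7-4d^6+7d^5-45d^4+114d^3-111d^2+548d-960)
\end{equation}
tritangent planes, by Salmon \cite{salmon}; see also \cite{vainsencher}. One may also replace hyperplanes by hypersurfaces of higher degree, and count for instance the conics touching a plane curve at five points \cite{gathmann}.

W.~Fulton asked how many of the solutions to an enumerative problem can be real \cite{fulton}. For problems of contact with a single variety, the answer depends strongly on the kind of contact. By F.~Klein's formula, at most a third of the flexes of a real plane curve are real \cite{klein}. On the other hand, all $28$ bitangents of a quartic can be real, and T.~Blomme, E.~Brugall\'e and C.~Garay constructed curves of every even degree with only $O(d^3)$ non-real bitangents, out of about $d^4/2$ \cite{bbg}. To our knowledge, it has remained open whether the proportion of real solutions can tend to one for the tritangent planes of surfaces or of complete intersection curves in $\PP^3$, or for five-fold tangent conics.

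The leading term for bitangents has a topological explanation. A real plane curve can have about $d^2/2$ ovals lying outside each other, and two distant ovals have four common tangents. This argument breaks down in the next dimension. Three small convex surfaces in general position have eight common tangent planes, but a smooth real surface of degree $d$ has at most $\frac5{12}d^3+O(d^2)$ components \cite{dk}. Triples of such components can therefore account for a proportion of at most $(5/6)^3+o(1)$ of the tritangent planes.

In this paper we show that the proportion can nevertheless tend to one, in every dimension and codimension. The role of the ovals is played by the vertices of a tropical variety. Near such a vertex, $X$ looks like a product of hyperplanes in tori. A general tropical hypersurface through the vertex looks locally like a level set of a monomial. We arrange that each monomial which can occur has exactly one critical point on the local model of $X$. Being unique, this critical point is rational. The arrangement consists in subdividing the Newton polytopes along a basis of the lattice which is skew with respect to the coordinate simplex. This spoils a boundary layer of the polytopes, but the remaining vertices are numerous enough to give the leading term of the complex count.

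The precise statements follow in \S\ref{sec:introsurf} and \S\ref{sec:introci}, and earlier work is discussed in \S\ref{sec:related}. In \S\ref{sec:complex} we bound the complex count from above. In \S\ref{sec:sites} we construct our varieties and count their vertices. In \S\ref{sec:trees} we pass tropical hypersurfaces through tuples of vertices, and in \S\ref{sec:lifting} we lift these to multitangents and prove the main results. Some remaining questions are collected in \S\ref{sec:future}.

\subsection{Results: tritangent planes}\label{sec:introsurf}
We begin with Salmon's problem.

\begin{thm}[See \S\ref{sec:proofs}]\label{thm:surface}
There is a constant $C$ such that for every $d\geq7$, there is a smooth real surface of degree $d$ in $\PP^3$ with exactly $T(d)$ complex tritangent planes, of which at least $T(d)-Cd^8$ are real and touch the surface at three real points.
\end{thm}

Thus the maximal number of real tritangent planes of a general real surface of degree $d$ is $d^9/6+O(d^8)$.

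\subsection{Results: complete intersections}\label{sec:introci}
Fix integers $n>c\geq1$ and $e\geq1$. The hypersurfaces of degree $e$ in $\PP^n$ form a projective space of dimension
\[
\delta=\binom{n+e}{n}-1.
\]
Given degrees $d_1,\ldots,d_c$, let $\cF$ be the vector space of tuples $f=(f_1,\ldots,f_c)$ of forms of these degrees on $\PP^n$. Throughout, we set
\begin{equation}\label{eqn:V}
d=\min_j d_j,\qquad
V=\sum_{\substack{k_1+\cdots+k_c=n\\ k_1,\ldots,k_c\geq1}}d_1^{k_1}\cdots d_c^{k_c}.
\end{equation}
Suppose that $f$ defines a smooth complete intersection $X$. A hypersurface $Y$ of degree $e$ is \emph{tangent} to $X$ at $p\in X\cap Y$ if the scheme $Y$ is smooth at $p$ and $T_pX\subset T_pY$. We call $Y$ a \emph{multitangent} if it is tangent to $X$ at $\delta$ or more points. It is \emph{totally $\KK$-rational} if $Y$ and all of its points of tangency are defined over the field $\KK$.

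Assume that $d\geq2\delta+1$. Then there is a dense Zariski open set $U\subset\cF$ on which $X$ is a smooth complete intersection, the number of multitangents is a finite constant $N$, and each of them has exactly $\delta$ points of tangency (Lemma \ref{lemma:general}).

\begin{thm}[See \S\ref{sec:proofs}]\label{thm:main}
There is a constant $C$, depending only on $n$, $c$ and $e$, with the following property. Let $d_1,\ldots,d_c\geq2\delta+1$, and let $\KK$ be $\RR$ or $\QQ_p$. Then for all $f$ in a non-empty open subset of $U(\KK)$, at least
\[
\Bigl(1-\frac Cd\Bigr)N
\]
of the $N$ multitangents are totally $\KK$-rational. Furthermore, $|\delta!\,N/V^\delta-1|\leq C/d$.
\end{thm}

Here ``open'' refers to the topology induced by the absolute value of $\KK$. No assumption is made on the ratios of the degrees $d_j$.

\begin{ex}
The theorem gives smooth real varieties with the following numbers of totally real multitangents, up to a factor $1+O(1/d)$. In each case the leading term is the largest possible.
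\begin{enumerate}
\item A hypersurface of degree $d$ in $\PP^n$ with $d^{n^2}/n!$ hyperplanes tangent at $n$ points.
\item A complete intersection curve in $\PP^3$ with $\bigl(d_1d_2(d_1+d_2)\bigr)^3/6$ tritangent planes.
\item A plane curve of degree $d$ with $d^{10}/120$ five-fold tangent conics.
\item A surface of degree $d$ in $\PP^3$ with $d^{27}/9!$ nine-fold tangent quadrics.
\end{enumerate}
\end{ex}

A single variety can serve for several fields at once.

\begin{cor}[See \S\ref{sec:proofs}]\label{cor:places}
Let $d_1,\ldots,d_c\geq2\delta+1$, and let $p_1,\ldots,p_r$ be primes. There is an $f\in U(\QQ)$ which has at least $(1-C/d)N$ totally $\KK$-rational multitangents for each of the fields $\KK=\RR,\QQ_{p_1},\ldots,\QQ_{p_r}$.
\end{cor}

We stress that these results are asymptotic. We do not decide whether \emph{all} multitangents can be real.

\subsection{Related work}\label{sec:related}
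The closest earlier result is that of \cite{bbg}. It is the case of Theorem \ref{thm:main} with $n=2$, $e=1$, $\KK=\RR$ and $d$ even, with an explicit constant, and is proved by perturbing a multiple conic. For space curves, attention has centered on sextics of genus four. A.~Kulkarni, Y.~Ren, M.~Sayyary Namin and B.~Sturmfels showed that all $120$ tritangent planes can be totally real \cite{krss}, and M.~A.~Cueto, Y.~Len, H.~Markwig and Y.~Ren gave a tropical construction of such curves \cite{clmr}.

Our varieties are defined by Viro polynomials \cite{viro,sturmfels}. The technique of solving the initial forms of the tangency equations and then lifting a non-degenerate solution was used for bitangents by Y.~Len and H.~Markwig \cite{lm}, and applied to fields of definition in \cite{mps}. N.~Ilten and Y.~Len described the tropical tangent hyperplanes at a vertex of a smooth tropical hypersurface, in terms of the coordinate subspaces which contain no adjacent edge direction \cite[\S1.3]{il}. Lemma \ref{lemma:local} below is a version of that description for complete intersections and arbitrary monomials, which also keeps track of rationality. The same authors proposed detecting $n$-tangent hyperplanes at transverse crossings of the tropical dual \cite[\S10.2]{il}. Lemma \ref{lemma:tree} is a form of the tropical Cramer's rule of J.~Richter-Gebert, B.~Sturmfels and T.~Theobald \cite{rst}. We include proofs of both lemmas.

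Finally, the principle that well-separated nodes produce the leading term of a multi-nodal count appears in the work of H.~Markwig, T.~Markwig, K.~Shaw and E.~Shustin \cite{mmss}. Their problem is a different one, namely to count nodal surfaces of growing degree through given points.

\section{The Complex Count}\label{sec:complex}
In this section we work over $\CC$. To apply the results to $\QQ_p$, we fix an isomorphism $\overline{\QQ}_p\cong\CC$.

\begin{lemma}\label{lemma:general}
Suppose that $d\geq2\delta+1$. There are an integer $N$ and a dense Zariski open set $U\subset\cF$, defined over $\QQ$, such that every $f\in U$ defines a smooth complete intersection with exactly $N$ multitangents, each having exactly $\delta$ points of tangency.
\end{lemma}

\begin{proof}
For $r\in\{\delta,\delta+1\}$, let $Z_r$ be the variety of tuples $(f,Y,p_1,\ldots,p_r)$ such that $f$ defines a smooth complete intersection to which $Y$ is tangent at the distinct points $p_1,\ldots,p_r$. The choice of $Y$ and of $r$ smooth points on it depends on $\delta+r(n-1)$ parameters. Fix such a choice.

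Forms of any degree at least $2r-1$ have arbitrary $1$-jets at $p_1,\ldots,p_r$. Indeed, there is a product of $r-1$ squares of linear forms which vanishes to order two at all of the points except $p_s$, and is non-zero at $p_s$; its multiples realize every $1$-jet at $p_s$. Tangency at $p_s$ requires the $f_j$ to vanish at $p_s$, and their differentials to span a $c$-dimensional space containing a given non-zero covector. These conditions have codimension $c+(n-c)=n$ in the space of jets at $p_s$. Hence
\[
\dim Z_r\leq\dim\cF+\delta-r.
\]
Over a dense open subset of $\cF$, the fibers of $Z_{\delta+1}$ are therefore empty, and those of $Z_\delta$ are finite of constant cardinality. Everything here is defined over $\QQ$.
\end{proof}

\begin{prop}\label{prop:upper}
If $d\geq2\delta+1$, then
\[
\delta!\,N\leq\Bigl(1+\frac{e-1}{d}\Bigr)^{(n+1)\delta}\,V^\delta .
\]
\end{prop}

\begin{proof}
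Let $f\in U$ define $X$, and let $J$ be the bundle of $1$-jets of $\cO_X(e)$. It has rank $n-c+1$ and is generated by the forms of degree $e$. Let $W\subset X\times\PP^\delta$ consist of the pairs $(p,Y)$ for which the equation of $Y$ has zero image in $J_p$. This is a projective bundle over $X$, and $\dim W=\delta-1$. Write $\rho\colon W\to\PP^\delta$ for the projection. Then $\rho_*[W]$ is $D$ times the hyperplane class, where $D=\int_Xc_{n-c}(J)$. From the exact sequence
\[
0\to\bigoplus_{j=1}^c\cO_X(e-d_j)\to\cO_X(e-1)^{\oplus(n+1)}\to J\to0
\]
we see that $D$ is the coefficient of $H^{n-c}$ in
\[
d_1\cdots d_c\,\frac{(1+(e-1)H)^{n+1}}{\prod_j\bigl(1-(d_j-e)H\bigr)}.
\]
Let $\sigma_i$ be the sum of all monomials of degree $i$ in $d_1,\ldots,d_c$. We have $V=d_1\cdots d_c\,\sigma_{n-c}$ and $\sigma_{n-c-i}\leq\sigma_{n-c}/d^i$. As $0\leq d_j-e\leq d_j$, it follows that
\[
D\leq\bigl(1+(e-1)/d\bigr)^{n+1}\,V.
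\]

It remains to show that $\delta!\,N\leq D^\delta$. For $\tau_1,\ldots,\tau_\delta\in\PGL_{\delta+1}(\CC)$, consider the equations
\begin{equation}\label{eqn:fiber}
\tau_1\rho(\omega_1)=\cdots=\tau_\delta\rho(\omega_\delta),\qquad(\omega_1,\ldots,\omega_\delta)\in W^\delta.
\end{equation}
Locally these are $\delta(\delta-1)$ holomorphic equations in the same number of unknowns. When all $\tau_s$ are the identity, the multitangents with an ordering of their points of tangency give $\delta!\,N$ solutions. Among all solutions, these are singled out by the open conditions that the points be distinct and that $Y$ be smooth at them. They are thus isolated, and persist under small perturbations of the $\tau_s$. For general $\tau_s$, Kleiman's theorem \cite{kleiman} shows that \eqref{eqn:fiber} has finitely many solutions, all transverse, so that their number is the intersection number $D^\delta$.
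\end{proof}

\section{Sites}\label{sec:sites}
We now construct the polynomials $f_j$, together with a large set of vertices of their tropical variety. From here on we work in the torus of $\PP^n$ and use Laurent polynomials in $x_1,\ldots,x_n$. The constants $C_1,C_2,\ldots$ depend only on $n$, $c$ and $e$.

\subsection{Skew coordinates}
Call a vector $v\in\ZZ^n$ \emph{skew} if its coordinates are non-zero and pairwise distinct. Let $\Delta_0\subset\RR^n$ be the convex hull of the origin and the standard basis.

\begin{lemma}\label{lemma:skew}
There is a $P\in\SL_n(\ZZ)$ such that $P(a-a')$ is skew for all distinct $a,a'\in e\Delta_0\cap\ZZ^n$.
\end{lemma}

\begin{proof}
Since $n\geq2$, the group $\SL_n(\CC)$ acts transitively on non-zero vectors. For $v\neq0$, each of the conditions $(Pv)_i=0$ and $(Pv)_i=(Pv)_{i'}$ with $i\neq i'$ thus defines a proper closed subset of the irreducible variety $\SL_n(\CC)$. We must avoid finitely many of these subsets, which is possible because $\SL_n(\ZZ)$ is Zariski dense.
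\end{proof}

Fix such a matrix $P$, depending only on $n$ and $e$, and set
\[
\Delta=P\Delta_0,\qquad A=e\Delta\cap\ZZ^n.
\]
The substitution $x^u\mapsto x^{Pu}$ is an automorphism of the torus defined over $\ZZ$, so it preserves both tangency and rationality. After applying it, $\cF$ is the space of tuples of Laurent polynomials with $f_j$ supported on $d_j\Delta$. The hypersurfaces of degree $e$ are given by the Laurent polynomials supported on $A$. We have $\#A=\delta+1$, and the difference of any two distinct elements of $A$ is skew.

\begin{ex}[Tritangent planes]\label{ex:planes}
For $n=3$ and $e=1$ we may take
\[
P=\begin{pmatrix}1&2&3\\2&5&8\\3&8&14\end{pmatrix}.
\]
Up to sign, the differences of elements of $A$ are the three columns of $P$, together with $(1,3,5)$, $(2,6,11)$ and $(1,3,6)$.
\end{ex}

\subsection{Counting sites}
Put $M=c\,d_1\cdots d_c$. For $j=1,\ldots,c$, consider the increasing arithmetic progression
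\[
\beta_j(m)=\frac{M}{d_j}\,m+j,\qquad m\in\ZZ.
\]
Since $\beta_j(m)\equiv j\pmod c$, these $c$ progressions are pairwise disjoint.

\begin{defn}
A \emph{site} consists of a partition of $\{1,\ldots,n\}$ into non-empty blocks $I_1,\ldots,I_c$, a total order on each block, and a point $b\in\ZZ^n$, such that
\begin{enumerate}
\item $b_i\in\beta_j(\ZZ)$ whenever $i\in I_j$;
\item $b/M+[-1/d,1/d]^n\subset\Delta$.
\end{enumerate}
We call $b$ the \emph{position} of the site, and denote the finite set of all sites by $\cS$.
\end{defn}

\begin{lemma}\label{lemma:count}
We have $\#\cS\geq(1-C_1/d)V$. For any affine hyperplane in $\RR^n$, at most $C_2V/d$ sites have their position on it.
\end{lemma}

\begin{proof}
There are $n!$ ways of choosing ordered blocks of given sizes $k_1,\ldots,k_c$. Fix one of them. The points $b/M$ satisfying (1) form a rectangular grid, whose spacing in a direction $i\in I_j$ is $1/d_j\leq1/d$. Tile $\RR^n$ by congruent boxes centered at the grid points; each has volume $\prod_jd_j^{-k_j}$. The boxes whose centers satisfy (2) cover every $y$ with $y+[-2/d,2/d]^n\subset\Delta$. As $\Delta$ is a fixed simplex of volume $1/n!$, such points $y$ fill a volume of at least $(1-C_1/d)/n!$. Summing over the ordered blocks and their sizes gives the first claim.

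For the second claim, fix the ordered blocks again. On the hyperplane, some coordinate of $b$ is determined by the others. Since $\Delta$ is bounded, a coordinate $b_i$ with $i\in I_j$ takes $O(d_j)$ values. This leaves $O(\prod_jd_j^{k_j}/d)$ possible positions, and we sum as before.
\end{proof}

\subsection{The polynomials}
Define $\varphi_j\colon\ZZ\to\ZZ$ by $\varphi_j(0)=0$ and $\varphi_j(m+1)-\varphi_j(m)=\beta_j(m)$. For $u\in\ZZ^n$, write $|u|=u_1+\cdots+u_n$. Given a positive integer $R$, we set
\begin{equation}\label{eqn:f}
h_j(u)=R\sum_{i=1}^n\varphi_j(u_i)-|u|^2,\qquad
f_j=\sum_{u\in d_j\Delta\cap\ZZ^n}t^{h_j(u)}x^u,
\end{equation}
where $t$ is a parameter. The first term of $h_j$ cuts space into unit cubes. The second, much smaller, term gives each cube its usual triangulation by monotone lattice paths.

Fix a site with position $b$, and an index $j$. The function $m\mapsto\varphi_j(m)-b_im$ is minimal exactly at the integers $m$ with
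\begin{equation}\label{eqn:min}
\beta_j(m-1)\leq b_i\leq\beta_j(m).
\end{equation}
There are two consecutive such integers if $i\in I_j$. If $i\notin I_j$ there is only one, because the progressions are disjoint. Hence the function
\[
\Phi_j(u)=\sum_{i=1}^n\bigl(\varphi_j(u_i)-b_iu_i\bigr)
\]
attains its minimum over $\ZZ^n$ exactly on a set of the form $Q_j=m_j+\{0,1\}^{I_j}$, with $m_j\in\ZZ^n$. As $0<jd_j/M\leq1$, inequality \eqref{eqn:min} implies that $m$ differs from $d_jb_i/M$ by at most $1$. Condition (2) in the definition of a site therefore gives $Q_j\subset d_j\Delta$.

We define the \emph{vertex} of the site to be
\begin{equation}\label{eqn:w}
w=-Rb+w',\qquad w'_i=2|m_j|+2l-1\quad\text{if $i$ is the $l$th element of $I_j$}.
\end{equation}
Note that $w'$ does not depend on $R$. We write $t^w\xi$ for $(t^{w_1}\xi_1,\ldots,t^{w_n}\xi_n)$.

\begin{lemma}\label{lemma:initial}
The following holds for all sufficiently large $R$. Consider a site with vertex $w$, and let $i_1,\ldots,i_k$ be the elements of its block $I_j$, in order. Then the coefficient of the lowest power of $t$ in $f_j(t^w\xi)$ is $\xi^{m_j}L_j(\xi)$, where
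\begin{equation}\label{eqn:L}
L_j(\xi)=1+\xi_{i_1}+\xi_{i_1}\xi_{i_2}+\cdots+\xi_{i_1}\cdots\xi_{i_k}.
\end{equation}
Distinct sites have distinct vertices.
\end{lemma}

\begin{proof}
The monomial $\xi^u$ occurs in $f_j(t^w\xi)$ with $t$ raised to the power
\[
h_j(u)+\langle u,w\rangle=R\,\Phi_j(u)+\bigl(\langle u,w'\rangle-|u|^2\bigr).
\]
There are finitely many sites and finitely many exponents $u$. For large $R$, the minimum can thus only be attained on $Q_j$. A point of $Q_j$ is obtained from $m_j$ by adding $1$ to the coordinates $i_l$, for $l$ in some subset $E\subset\{1,\ldots,k\}$. At this point, the term in parentheses exceeds its value at $m_j$ by
\[
\sum_{l\in E}(2|m_j|+2l-1)-2|m_j|\cdot\#E-(\#E)^2=\sum_{l\in E}(2l-1)-(\#E)^2 .
\]
This is non-negative, and vanishes exactly when $E=\{1,\ldots,\#E\}$. The first claim follows.

The polynomials $\xi^{m_j}L_j$ determine the ordered blocks and the points $m_j$. They also determine $b$, since $b_i=\beta_j((m_j)_i)$ for $i\in I_j$. So $w$ determines the site.
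\end{proof}

\section{Trees}\label{sec:trees}
Our next task is to pass a tropical hypersurface of degree $e$ through $\delta$ vertices. By a \emph{cycle form} we mean a linear form on $(\RR^n)^\delta$ of the shape
\[
(w_1,\ldots,w_\delta)\mapsto\sum_{l=1}^r\langle a_l-a_{l+1},w_{s_l}\rangle.
\]
Here $r\geq2$, the elements $a_1,\ldots,a_r\in A$ are distinct, $a_{r+1}=a_1$, and the indices $s_1,\ldots,s_r$ are distinct. The number of cycle forms is bounded in terms of $n$ and $e$. A tuple of points is \emph{acyclic} if no cycle form vanishes on it. Taking $r=2$ shows that the points of an acyclic tuple are distinct.

\begin{lemma}\label{lemma:tree}
Let $(w_1,\ldots,w_\delta)\in(\ZZ^n)^\delta$ be acyclic. There is a function $\gamma\colon A\to\ZZ$ such that for each $s$, the minimum of $\gamma(a)+\langle a,w_s\rangle$ is attained at exactly two elements $a_s,a_s'\in A$. The pairs $\{a_s,a_s'\}$ are the edges of a tree with vertex set $A$.
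\end{lemma}

\begin{proof}
Choose rational numbers $\theta_{sa}$ so that all maximal minors of the $\delta\times(\delta+1)$ matrix $(\theta_{sa}t^{\langle a,w_s\rangle})$ are non-zero. By Cramer's rule, its kernel contains a vector whose entries are non-zero elements of $\QQ[t,t^{-1}]$. Let $\gamma(a)$ be the order in $t$ of the entry indexed by $a$. Let $E_s\subset A$ be the set on which $\gamma(a)+\langle a,w_s\rangle$ is minimal. The terms of lowest order in each row must cancel, so $\#E_s\geq2$.

Form the bipartite graph on $\{1,\ldots,\delta\}\sqcup A$ in which $s$ is joined to the elements of $E_s$. If $a,a'\in E_s$, then
\[
\langle a-a',w_s\rangle=\gamma(a')-\gamma(a).
\]
Summing these equations along a cycle of the graph would show that a cycle form vanishes. The graph is therefore a forest on $2\delta+1$ vertices with at least $2\delta$ edges. It follows that it is a tree and that $\#E_s=2$ for all $s$.
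\end{proof}

Call a tuple in $\cS^\delta$ \emph{good} if the positions of its sites form an acyclic tuple.

\begin{lemma}\label{lemma:good}
There are at least $(1-C_3/d)V^\delta$ good tuples. If $R$ is sufficiently large, then the vertices of every good tuple are also acyclic.
\end{lemma}

\begin{proof}
Fix a cycle form, and choose all sites other than the one with index $s_1$. The vanishing of the form confines the position of the remaining site to an affine hyperplane. By Lemma \ref{lemma:count}, the number of good tuples is thus at least
\[
(\#\cS)^{\delta-1}\bigl(\#\cS-\kappa C_2V/d\bigr),
\]
where $\kappa$ is the number of cycle forms. Put $C_4=C_1+\kappa C_2$. For $d\geq C_4$, the above is at least $(1-C_4/d)^\delta V^\delta\geq(1-\delta C_4/d)V^\delta$. For $d<C_4$, the last expression is negative. So we may take $C_3=\delta C_4$.

By \eqref{eqn:w}, the value of a cycle form on the vertices is $-R$ times its value on the positions, plus a quantity independent of $R$. This gives the second claim.
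\end{proof}

From now on, $R$ is fixed and large enough for Lemmas \ref{lemma:initial} and \ref{lemma:good}.

\section{Lifting}\label{sec:lifting}
\subsection{One point of tangency}
At a site, the complete intersection is modeled by $L_1=\cdots=L_c=0$. The following lemma says that in a family of binomial hypersurfaces $1+r\xi^v=0$ with $v$ skew, exactly one member is tangent to this model. It is the only place where skewness is needed.

\begin{lemma}\label{lemma:local}
Let $L_1,\ldots,L_c$ be the polynomials \eqref{eqn:L} of a site, and let $v\in\ZZ^n$ be skew. Put $G=1+r\xi^v$. The $n+c+1$ equations
\begin{equation}\label{eqn:local}
G=0,\qquad L_j=0\quad(1\leq j\leq c),\qquad
\xi_i\frac{\partial G}{\partial\xi_i}=\sum_{j=1}^c\lambda_j\,\xi_i\frac{\partial L_j}{\partial\xi_i}\quad(1\leq i\leq n)
\end{equation}
have exactly one solution $(\xi,r,\lambda)\in(\CC^*)^n\times\CC^*\times\CC^c$. This solution is rational, and the Jacobian matrix of the system is invertible there.
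\end{lemma}

\begin{proof}
Set $z=r\xi^v$. For each block $I_j$, with elements $i_1,\ldots,i_k$, set $y_l=\xi_{i_1}\cdots\xi_{i_l}$; we suppress $j$ from the notation. The $y_l$ of all blocks, together with $z$, are obtained from $(\xi,r)$ by an invertible monomial change of coordinates. A variable $\xi_i$ with $i\in I_j$ occurs in $L_j$ and in no other $L_{j'}$. The system therefore consists of $1+z=0$ and, for each block, of
\begin{equation}\label{eqn:block}
1+y_1+\cdots+y_k=0,\qquad z\,v_{i_l}=\lambda_j(y_l+\cdots+y_k)\quad(1\leq l\leq k).
\end{equation}
We have $z=-1$, and the equation with $l=1$ gives $\lambda_j=v_{i_1}\neq0$. Subtracting consecutive equations yields
\[
y_l=\frac{v_{i_{l+1}}-v_{i_l}}{v_{i_1}}\quad(l<k),\qquad y_k=-\frac{v_{i_k}}{v_{i_1}}.
\]
These values do satisfy \eqref{eqn:block}. They are rational, and they are non-zero because $v$ is skew.

Near the solution we have $\lambda_j\neq0$. We may thus multiply the first equation of \eqref{eqn:block} by $\lambda_j$, and take $z$, the $\lambda_j$ and the products $\lambda_jy_l$ as coordinates. In these coordinates the system is a square system of linear equations with an isolated solution. Its Jacobian matrix is therefore invertible.
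\end{proof}

\begin{ex}[Tritangent planes continued]
In Example \ref{ex:planes}, take $c=1$ and a site whose block is ordered as $1,2,3$. Then
\[
L_1=1+\xi_1+\xi_1\xi_2+\xi_1\xi_2\xi_3.
\]
For $v=(1,2,3)$ we find $\xi=(1,1,-3)$, $r=1/27$ and $\lambda_1=1$. Without the matrix $P$, we would instead have to deal with $v=(1,0,0)$. For this vector, \eqref{eqn:block} forces $y_2=y_3=0$, and there is no tangency at the vertex.
\end{ex}

\subsection{Many points of tangency}
Let $\KK$ be $\RR$ or $\QQ_p$. For $t\in\KK^*$, write $f(t)\in\cF(\KK)$ for the tuple \eqref{eqn:f}. It need not belong to $U$, so we introduce a notion which makes sense for every $f\in\cF(\KK)$.

A \emph{contact tuple} of $f$ is a tuple $(p_1,\ldots,p_\delta)$ of distinct points of $(\KK^*)^n$ for which there is a Laurent polynomial $g$ over $\KK$, supported on $A$, with the following property: at each $p_s$, the polynomials $g,f_1,\ldots,f_c$ vanish, and $dg$ is a non-zero element of the span of $df_1,\ldots,df_c$.

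\begin{prop}\label{prop:lifting}
There is a non-empty open subset of $\cF(\KK)$ on which the number of contact tuples is at least the number of good tuples in $\cS^\delta$.
\end{prop}

\begin{proof}
Fix a good tuple of sites, with vertices $w_1,\ldots,w_\delta$. By Lemma \ref{lemma:good} we may apply Lemma \ref{lemma:tree}, and obtain $\gamma$ and the pairs $a_s,a_s'$. We look for a contact tuple of the form
\[
p_s=t^{w_s}\xi^{(s)},\qquad g=\sum_{a\in A}\eta_a\,t^{\gamma(a)}x^a,
\]
with $\xi^{(s)}\in(\KK^*)^n$ and $\eta\in(\KK^*)^A/\KK^*$. Since the pairs $\{a_s,a'_s\}$ form a tree, the ratios $r_s=\eta_{a_s}/\eta_{a_s'}$ are coordinates on the torus $(\KK^*)^A/\KK^*$.

Let $G_s$ be the quotient of $g(t^{w_s}\xi^{(s)})$ by its term indexed by $a_s'$. Let $F_{s,j}$ be the quotient of $f_j(t^{w_s}\xi^{(s)})$ by its term indexed by the point $m_j$ of the $s$th site. These are Laurent polynomials in $\xi^{(s)}$ and $r_1,\ldots,r_\delta$. By Lemmas \ref{lemma:tree} and \ref{lemma:initial}, they involve only non-negative powers of $t$, and
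\[
G_s|_{t=0}=1+r_s\,(\xi^{(s)})^{a_s-a_s'},\qquad F_{s,j}|_{t=0}=L_{s,j}(\xi^{(s)}),
\]
where the $L_{s,j}$ are the polynomials \eqref{eqn:L} of the $s$th site. Consider the equations
\begin{equation}\label{eqn:global}
G_s=0,\qquad F_{s,j}=0,\qquad
\xi^{(s)}_i\frac{\partial G_s}{\partial\xi^{(s)}_i}=\sum_{j=1}^c\lambda_{s,j}\,\xi^{(s)}_i\frac{\partial F_{s,j}}{\partial\xi^{(s)}_i}
\end{equation}
for all $s$, $j$ and $i$. They form a system of $\delta(n+c+1)$ equations in the $\delta(n+c+1)$ unknowns $\xi_i^{(s)}$, $r_s$ and $\lambda_{s,j}$.

At $t=0$, the system splits into $\delta$ systems of the form \eqref{eqn:local}, in disjoint sets of unknowns. The vectors $a_s-a_s'$ are skew. By Lemma \ref{lemma:local} there is a rational solution with invertible Jacobian matrix. The implicit function theorem over $\KK$ extends it to a $\KK$-rational solution for all small $t\in\KK$. This solution depends continuously on $t$, and its Jacobian matrix remains invertible.

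For small $t\neq0$, the solution is a contact tuple of $f(t)$. Indeed, dividing a Laurent polynomial by a monomial only rescales its differential at its zeros in the torus. So \eqref{eqn:global} gives the required vanishing, and shows that $dg$ lies in the span of the $df_j$ at $p_s$. We have $dg\neq0$ at $p_s$, since the left-hand sides of the last equations in \eqref{eqn:global} tend to the coordinates of $a_s'-a_s$. Finally, each $\xi^{(s)}$ has a limit in the torus, so points $t^{w}\xi$ with different vertices $w$ are distinct for small $t$.

The last observation also applies across different good tuples, since distinct sites have distinct vertices. There are finitely many good tuples. We may thus fix one small $t\neq0$ for which they give pairwise distinct contact tuples of $f(t)$.

Now keep $t$ fixed, and replace the coefficients of $f(t)$ in \eqref{eqn:global} by those of a nearby $f\in\cF(\KK)$. The Jacobian matrices are invertible, so by the implicit function theorem all of our solutions persist. The inequalities used above are open conditions, and persist as well.
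\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The open set of Proposition \ref{prop:lifting} is Zariski dense in $\cF$. Its intersection with $U(\KK)$ is thus non-empty and open. Let $f$ belong to this intersection.

By Lemma \ref{lemma:general}, a multitangent of $f$ has exactly $\delta$ points of tangency. Every contact tuple of $f$ is therefore an ordering of the points of tangency of a totally $\KK$-rational multitangent, and each multitangent accounts for at most $\delta!$ contact tuples. Let $N_\KK$ be the number of totally $\KK$-rational multitangents. Lemma \ref{lemma:good} and Proposition \ref{prop:upper} give
\[
\Bigl(1-\frac{C_3}{d}\Bigr)V^\delta\;\leq\;\delta!\,N_\KK\;\leq\;\delta!\,N\;\leq\;\Bigl(1+\frac{e-1}{d}\Bigr)^{(n+1)\delta}V^\delta .
\]
Both claims of the theorem follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
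Apply Theorem \ref{thm:main} with $n=3$, $c=1$, $e=1$ and $\KK=\RR$. Then $\delta=3$, and $N=T(d)=O(d^9)$ by \eqref{eqn:salmon}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:places}]
We may assume that the primes are distinct. For each of the fields in question, Theorem \ref{thm:main} provides a non-empty open subset of $\cF(\KK)$ contained in $U(\KK)$. By weak approximation for the vector space $\cF$, some $f\in\cF(\QQ)$ lies in all of them.
\end{proof}

\section{Future Directions}\label{sec:future}

\subsection{Exact counts}
Can all $T(d)$ tritangent planes of a real surface be real? Our construction ignores the cells near the boundary of the Newton polytope, as well as the tangencies which occur away from vertices. An exact answer by tropical methods would require control of both. Already on the edges of plane curves, tangencies may come in pairs whose reality depends on signs \cite{lm}.

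\subsection{Equations of small degree}
Theorem \ref{thm:main} gives no information when one of the degrees stays bounded, as it does for curves on a quadric surface. The corresponding Newton polytope is then too small to contain the cubes $Q_j$. We do not know whether, for $e=1$ and all $d_j\geq2$, it is enough that the largest degree tends to infinity.

\subsection{Tangent lines}
It is also natural to ask about linear spaces of higher codimension, such as the lines tangent to a surface at four points. We have used in an essential way that hypersurfaces form a linear system. This is what produces the tree in Lemma \ref{lemma:tree}, and allows the coefficients of $g$ to be recovered from the ratios $r_s$ without extracting roots. On a Grassmannian, the analogous binomial system may have many non-real solutions, and a further idea seems to be needed.

\end{document}
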